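\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A cancellation criterion for affine open subsets of $\A^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper affine open subset of $\A^3$ with a free $\Ga$-action has the cancellation property if and only if the action is a translation. Otherwise it shares its cylinder with families of pairwise non isomorphic threefolds of arbitrarily large dimension. This settles the question for the complements of all cones. For non free actions, we show that the number of threefolds with a given cylinder can be any positive integer.
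\end{abstract}
\maketitle

\section*{Introduction}

A complex affine variety $X$ has the \emph{cancellation property} if every variety $Y$ with $Y\times\A^1\simeq X\times\A^1$ is isomorphic to $X$. This holds when $X$ has no non trivial $\Ga$-action \cite{BML05}, and it fails for Danielewski's surfaces \cite{Dan}. For smooth affine surfaces the answer is complete: by Flenner, Kaliman and Zaidenberg \cite{FKZ} and Dubouloz \cite{Dub20}, a surface with a non trivial $\Ga$-action has the cancellation property exactly when it is a line bundle over a curve. In higher dimension one mostly has examples, among them contractible threefolds \cite{DMP} and, recently, $\A^4$ \cite{OAI}.

Affine open subsets of $\A^n$ without the cancellation property were found by Jelonek \cite{Jel} for $n\geq8$, and then by Dubouloz \cite{Dub11} in the least possible dimension $n=3$. Dubouloz proved that, for fixed $l\geq2$, the complements $U_{d,l}$ of the surfaces $\{y^l+x-x^dz=0\}$, $d\geq1$, are pairwise non isomorphic and have isomorphic cylinders. His proof rests on an explicit description of the quotient of $U_{d,l}$ by a free triangular $\Ga$-action.

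We show that the existence of a free action is all that matters. If an affine open subset $U\neq\A^3$ carries any free $\Ga$-action other than a translation, then its cylinder is shared by $n$-parameter families of pairwise non isomorphic threefolds, for every $n$. If it carries a translation, then cancellation holds (Theorem \ref{thm:main}). When the action fixes a variable, as for $U_{d,l}$, the families consist of open subsets of $\A^3$. As an application, the complement of the cone over an irreducible plane curve $C$ of degree at least two fails cancellation if and only if $\bar\kappa(\mathbb{P}^2\setminus C)=-\infty$.

By analogy with surfaces, one might expect the criterion to hold for non free actions as well. We disprove this in Section \ref{sec:two}. Following \cite{FKZ}, let $\cC_m(X)$ be the set of isomorphism classes of varieties $Y$ with $Y\times\A^m\simeq X\times\A^m$. The authors of \cite{FKZ} ask for a description of these sets, and note that $\cC_1(X)$ was not known for any $X$ failing cancellation. We compute them for a class of open subsets of $\A^3$, and find that every finite cardinality occurs. We also obtain threefolds which are not open subsets of $\A^3$ although their cylinders are open subsets of $\A^4$. We do not decide whether $\A^3$ itself has the cancellation property.

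Our isomorphisms of cylinders are algebraic forms of Danielewski's fiber product trick. The idea of twisting by a function which is invertible along the degenerate fibers is taken from the examples of \cite{MP,DMP}. The topological argument in Lemma \ref{lem:slice} refines one of Kaliman \cite{Kal}.

\section{Open subsets of $\A^3$ with a free additive group action}

Let $P=\C[x,y,z]$, let $f\in P$ be non constant, and put $B=P_f$ and $U=\Spec(B)$. Every affine open subset $U\neq\A^3$ has this form. We write LND for locally nilpotent derivation. A nonzero LND of $B$ kills the unit $f$. It is therefore a multiple, by an element of its kernel, of an LND $\partial$ of $P$ which kills $f$ and is \emph{irreducible}, that is, whose image lies in no proper principal ideal. We fix such a $\partial$.

The kernel $A$ of $\partial$ is a polynomial ring in two variables \cite{Miy}, and its prime elements remain prime in $P$. Up to a constant, $\partial$ is the Jacobian derivation of two generators of $A$ \cite{Dai97}. So $\pi:\A^3\to\A^2=\Spec(A)$ is smooth exactly where $\partial$ does not vanish. Moreover $\pi$ is faithfully flat and the \emph{plinth ideal} $A\cap\partial P$ is principal \cite{DK}. Choose a generator $h$ of this ideal and $r\in P$ with $\partial r=h$, so that $P_h=A_h[r]$. Put $R=A_f$ and $S=\Spec(R)$. The action on $U$ is a \emph{translation}, meaning that $\partial s=1$ for some $s\in B$ (a \emph{slice}), if and only if $h\in R^*$. In that case $U\simeq S\times\A^1$.

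Let $p$ be a prime factor of $h$. For $a\in A$ we have
\begin{equation}\label{eq:min}
ar\in A+pP\quad\Longrightarrow\quad p\mid a,
\end{equation}
since $ar=c+pg$ with $c\in A$ gives $\partial g=ah/p$. The derivation $\partial$ induces a nonzero LND of $P/p$, whose kernel is algebraic over $A/p$. Hence, over a dense open subset of the curve $\Gamma_p=\{p=0\}\subset\A^2$, the surface $\pi^{-1}(\Gamma_p)$ is a product $\tilde\Gamma_p\times\A^1$, where $\tilde\Gamma_p$ is a connected finite \'etale cover and $\Ga$ translates the second factor. This cover has degree at least $2$, because $r$ is a function on it which does not descend, by \eqref{eq:min}. In particular $\pi$ has finitely many critical values. By \cite[Proposition 3.2]{Kal}, the normalization of $\Gamma_p$ is $\A^1$.

The surface $S$ satisfies one of the following:
\begin{itemize}
\item[(I)] every dominant morphism $Y\times\A^m\to S$ factors through $Y$;
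\item[(II)] $A=\C[t,\xi]$ with $f\in\C[t]$.
\end{itemize}
Indeed, (I) holds if $\bar\kappa(S)\geq0$ \cite{IF}. Otherwise $S$ contains an affine cylinder \cite{Fuj,MS}, which is a principal open subset since $R$ is factorial. This gives a nonzero LND of $A$ killing $f$, and (II) follows from Rentschler's theorem \cite{Ren}.

We also use two classical results.
\begin{itemize}
\item[(C1)] If $O\subset B'\subset O[w_1,\dots,w_m]$ are factorial domains and $B'$ has transcendence degree one over $O$, then $B'\simeq O[w]$ \cite[Theorem 4.1]{AEH}.
\item[(C2)] If $O=\C[t]_q$ with $q\neq0$, and $B'[w_1,\dots,w_m]\simeq O[w_1,\dots,w_{m+2}]$ as $O$-algebras, then $B'\simeq O[w_1,w_2]$. Indeed, the fibers over $\Spec(O)$ are affine planes by \cite{Fuj,MS,Kam}, and \cite{Sat,BCW} apply.
\end{itemize}

\begin{thm}\label{thm:main}
Let $U$, $\partial$ and $h$ be as above.
\begin{itemize}
\item[(a)] If $h$ is invertible on $U$, then $\cC_m(U)$ has one element for every $m$.
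\item[(b)] Suppose that $h$ has a prime factor $p$, not dividing $f$, such that either
\begin{itemize}
\item[(b1)] $\partial$ has no zero on $U\cap\{p=0\}$, or
\item[(b2)] $p^2$ divides $h$, and $p$ and $f$ are algebraically independent.
\end{itemize}
Then for every $n\geq1$ there is a smooth affine morphism $\mathcal V\to\A^n$ with pairwise non isomorphic closed fibers, such that $\mathcal V\times\A^1\simeq\A^n\times U\times\A^1$ over $\A^n$.
\item[(c)] If in \textup{(b)} the derivation $\partial$ kills a variable of $P$, then $\mathcal V$ can be chosen so that all these fibers are isomorphic to principal open subsets of $\A^3$.
\end{itemize}
In particular, an affine open subset $U\neq\A^3$ with a free $\Ga$-action has the cancellation property if and only if this action is a translation.
\end{thm}

\begin{proof}
(a) Let $B'[w_1,\dots,w_m]=R[w_0,\dots,w_m]$. In case (I) we have $R\subset B'$, and (C1) applies. In case (II) the unit $f$ lies in $B'$, hence so does $t$, which is algebraic over $\C[f]$, and (C2) applies. In both cases $B'\simeq B$.

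(b) Call a \emph{model} an $R$-algebra $B'$ with $B'[w]\simeq B[w]$ over $R$, together with an LND $\partial'$ of $B'$ with the following properties: its kernel is $R$, its plinth ideal $R\cap\partial'B'$ is principal, and it vanishes only above finitely many points of $S$. The pair $(B,\partial)$ is a model, and the analogue of \eqref{eq:min} holds in every model.

Given a model and $b\in B'$, consider the LND $\Delta=\partial'-b\partial_w$ of $B'[w]$. If it has a slice $s$, then $B'[w]=(\Ker\Delta)[s]$. The derivation $\partial_w$ commutes with $\Delta$, so it restricts to an LND of $\Ker\Delta$, with kernel $R$. This LND has no zero above a point of $S$ over which $\partial'$ has none, since $\partial_w$ and $\Delta$ are linearly independent there. Its plinth ideal is
\begin{equation}\label{eq:plinth}
\{a\in R:\ ab\in\partial'B'\},
\end{equation}
because $aw+g$, with $g\in B'$, lies in $\Ker\Delta$ exactly when $\partial'g=ab$. So $(\Ker\Delta,\partial_w)$ is a model whenever this ideal is principal.

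\smallskip
\emph{Step 1. There is a model $(B_1,\partial_1)$ whose plinth ideal is generated by an element $h_1\in A$ divisible by $p^2$, and $p,f$ are algebraically independent.}
In case (b2) take $(B,\partial)$. In case (b1), Lemma \ref{lem:slice} below gives the independence, and elements $s_0,b\in B$ with $\partial s_0=1-pb$. Then $s_0-pw$ is a slice of $\Delta=\partial-b\partial_w$, and we let $B_1=\Ker\Delta$.

The ideal \eqref{eq:plinth} contains $ph$, since $phb=\partial(r-hs_0)$. Conversely, let $ab=\partial g$. Then $a=\partial(as_0+pg)$, so $a=a'h$ with $a'\in R$, and $a'r-as_0-pg\in R$. Thus $a'r\in R+pB$, and $p\mid a'$ by \eqref{eq:min}. So we may take $h_1=ph$.

\smallskip
\emph{Step 2. Twisting.}
Choose $r_1\in B_1$ with $\partial_1r_1=h_1$. For $\beta\in A$ put $b_\beta=1+\beta h_1/p$. The derivation $\Delta_\beta=\partial_1-b_\beta\partial_w$ of $B_1[w]$ has the slice
\[
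s_\beta=\beta^2(h_1/p^2)\,r_1-(1-\beta h_1/p)\,w .
\]
As $b_\beta$ is invertible modulo $h_1$, we get a model $(B^\beta,\partial^\beta)=(\Ker\Delta_\beta,\partial_w)$ with plinth ideal $h_1R$. It contains $r_\beta=b_\beta r_1+h_1w$, and $\partial^\beta r_\beta=h_1$.

We claim that \emph{if an $R$-isomorphism $B^\beta\to B^{\beta'}$ carries $\partial^\beta$ to $\partial^{\beta'}$, then $\beta\equiv\beta'$ modulo $p$.} Let $e\geq2$ be the multiplicity of $p$ in $h_1$, and let $\Lambda=\C[\varepsilon]/(\varepsilon^e)$. Let $o$ be a general point of $\Gamma_p$, and let $\gamma:R\to\Lambda$ be a homomorphism centered at $o$ with $\gamma(p)=\varepsilon$. Denote by $\Omega\subset\Lambda$ the set of values of $r_1$ at the $\Lambda$-points of $\Spec(B_1)$ above $\gamma$.

Above $o$, the morphism $\Spec(B_1)\to S$ is smooth of relative dimension one and $\partial_1$ has no zero. So these points form finitely many $\Ga(\Lambda)$-orbits, one for each component of the fiber. The function $r_1$ is constant on each orbit since $\gamma(h_1)=0$. By \eqref{eq:min} it is not constant on the fiber over the general point $o$. Thus $\Omega-\Omega$ is finite and contains a unit.

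Every $\Lambda$-point of $B^\beta$ extends to $B^\beta[s_\beta]=B_1[w]$, so the corresponding set of values of $r_\beta$ is $\gamma(b_\beta)\Omega$. An isomorphism as in the claim sends $r_\beta$ into $r_{\beta'}+R$. Hence $\Omega-\Omega$ is stable under multiplication by
\[
\gamma(b_\beta)/\gamma(b_{\beta'})=1+(h_1/p^e)(o)\,(\beta-\beta')(o)\,\varepsilon^{e-1}.
\]
This element must then have finite order, so $\beta(o)=\beta'(o)$. The claim follows.

\smallskip
\emph{Step 3. Arbitrary isomorphisms.}
Let $\Phi:B^\beta\to B^{\beta'}$ be an isomorphism of $\C$-algebras. By Lemma \ref{lem:ML} below, it restricts to an automorphism $\sigma$ of $R$. The derivations $\Phi\partial^\beta\Phi^{-1}$ and $\partial^{\beta'}$ have the same kernel and vanish only in codimension two. Hence $\Phi\partial^\beta\Phi^{-1}=v\partial^{\beta'}$ with $v\in R^*$, and so $\sigma(h_1R)=h_1R$. Therefore $\sigma(f)$, $\sigma(p)$ and $v$ are units of $A_{fh}$. Each is the product of a constant by a Laurent monomial in fixed prime factors of $fh$. Let $c\in(\C^*)^3$ be the triple of these constants.

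Let $k\subset\C$ be a countable field over which $\partial$, $A$, these prime factors and the data chosen in Steps 1 and 2 are defined. Let $H\simeq\C^N$ be a subspace of $A$, with a basis defined over $k$, which injects into $A/p$. We claim that
\begin{equation}\label{eq:trdeg}
\beta,\beta'\in H,\quad B^\beta\simeq B^{\beta'}\quad\Longrightarrow\quad \operatorname{trdeg}_k k(\beta,\beta')\leq N+3 .
\end{equation}
A field automorphism $g$ of $\C$ fixing $k(\beta,c)$ conjugates $\Phi$ to an isomorphism $\Phi^g:B^\beta\to B^{g\beta'}$. This isomorphism has the same unit $v$, and its restriction $\sigma^g$ to $R$ agrees with $\sigma$ on $f$ and $p$. The fraction field of $R$ is finite over $\C(f,p)$, so there are finitely many possibilities for $\sigma^g$. If $\sigma^g=\sigma^{g'}$, then Step 2 applied to $\Phi^{g'}(\Phi^g)^{-1}$ gives $g\beta'=g'\beta'$. So $\beta'$ has finitely many conjugates over $k(\beta,c)$. It is therefore algebraic over this field, which proves \eqref{eq:trdeg}.

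Now take $N>2n+3$, and choose $\beta_0,\dots,\beta_n\in H$ whose $(n+1)N$ coordinates are algebraically independent over $k$. For $\lambda\in\C^n$ put $\beta(\lambda)=\beta_0+\sum_i\lambda_i\beta_i$. Suppose that $B^{\beta(\lambda)}\simeq B^{\beta(\lambda')}$ with, say, $\lambda_1\neq\lambda_1'$. Then $\beta_0$ and $\beta_1$ are rational functions of $\lambda$, $\lambda'$, $\beta(\lambda)$, $\beta(\lambda')$, $\beta_2,\dots,\beta_n$. By \eqref{eq:trdeg},
\[
(n+1)N\leq 2n+(N+3)+(n-1)N,
\]
a contradiction. Finally, regard the $\lambda_i$ as indeterminates and let $\mathcal V$ be the spectrum of the kernel of $\Delta_{\beta(\lambda)}$ on $B_1[\lambda,w]$. The slice $s_{\beta(\lambda)}$ gives $\mathcal V\times\A^1\simeq\A^n\times U\times\A^1$, and the closed fibers of $\mathcal V\to\A^n$ are the $\Spec(B^{\beta(\lambda)})$. This proves (b).

\smallskip
(c) Assume that $\partial x=0$. By Rentschler's theorem over $\C(x)$ we have $h\in\C[x]$, so we may assume $p=x$. We first arrange that $B_1=(P_1)_f$, where $P_1$ is a $\partial_1$-stable polynomial ring in two variables over $\C[x]$ containing $A$ and $r_1$. In case (b2) take $P_1=P$.

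In case (b1), by Rentschler's theorem again, we may change the coordinates $y,z$ so that $\partial\equiv q(y)\partial_z$ modulo $x$. Here $q$ is invertible in $B/x$, so we can take $s_0=q^*z$, where $q^*\in B$ lifts its inverse. Then
\[
B_1\simeq B[w]/(s_0-xw)=B[z/x].
\]
Under this isomorphism $\partial_1$ becomes $x\partial$, because $\partial_w+x\Delta$ kills $s_0-xw$ and restricts to $x\partial$ on $B$. So $P_1=\C[x,y,z/x]$ and $r_1=r$ will do.

Now $\Delta_\beta$ and $s_\beta$ are defined on $P_1[w]$. By (C2), the kernel of $\Delta_\beta$ on this ring is a polynomial ring in two variables over $\C[x]$. The ring $B^\beta$ is its localization at $f$, which proves (c).

\smallskip
For the last assertion, note that a free action is generated by a unit multiple of some $\partial$ without zeros on $U$. Then either (a) or (b1) applies.
\end{proof}

\begin{rem}
For $f=y^l+x-x^dz$ and $\partial=x^d\partial_y+ly^{l-1}\partial_z$ we have $h=x^d$, and (b1) holds. By the proof of (c), Step 1 replaces $f(x,y,z)$ by $f(x,y,xz)$. It thus gives the isomorphisms $U_{d,l}\times\A^1\simeq U_{d+1,l}\times\A^1$ of \cite{Dub11}. Steps 2 and 3 enlarge this sequence to families of open subsets of $\A^3$ with arbitrarily many parameters. This applies already to $U_{1,2}$, the complement of a quadric cone.
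\end{rem}

The polynomial $y^l+x-x^dz$ is homogeneous of degree $l$ for the weights $(l,1,l-dl)$. For all polynomials of this kind, the theorem gives a complete answer.

\begin{cor}\label{cor:cones}
\textup{(a)} Let $f$ be homogeneous of nonzero degree for some integer weights on $x,y,z$. Then $U$ has the cancellation property if and only if it has no non trivial $\Ga$-action or is the product of a surface with $\A^1$.

\textup{(b)} Let $C\subset\mathbb{P}^2$ be an irreducible curve of degree at least $2$. The complement $U\subset\A^3$ of the cone over $C$ has the cancellation property if and only if $\bar\kappa(\mathbb{P}^2\setminus C)\geq0$.
\end{cor}

\begin{proof}
(a) The condition is sufficient by \cite{BML05} and Theorem \ref{thm:main}(a). Conversely, suppose that a nonzero LND of $P$ kills $f$. Its top homogeneous component is again such an LND, so we may choose $\partial$ with graded kernel. Then $\pi$ is $\Gm$-equivariant, and its finitely many critical values are fixed by $\Gm$. As $f$ has nonzero degree, it vanishes at these points. So the action on $U$ is free, and Theorem \ref{thm:main} applies.

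(b) The orbits of a non trivial $\Ga$-action on $U$ project to affine lines covering a dense subset of $\mathbb{P}^2\setminus C$. So there is no such action if $\bar\kappa(\mathbb{P}^2\setminus C)\geq0$.

Otherwise $\mathbb{P}^2\setminus C$ contains a cylinder over a rational affine curve \cite{Fuj,MS}. Its preimage in $U$ is an affine cylinder, hence a principal one, so $U$ has a non trivial $\Ga$-action. Choose $\partial$ as in (a), and write $A=\C[F,G]$ with $F,G$ homogeneous. We must show that $h\notin R^*$.

If $\deg G\geq2$, the roots of unity of order dividing $\deg G$ act freely on the fibers $\{F=0,\ G=c\}$, $c\neq0$. These fibers are then not isomorphic to $\A^1$, so $F\mid h$. Likewise $\deg F\geq2$ implies $G\mid h$. Suppose that $h\in R^*$, so that $f$ is the only possible prime factor of $h$. If $\deg G\geq2$, then $F$ is proportional to $f$, so $\deg F\geq2$ and $G$ is proportional to $f$ too, which is absurd. By symmetry, $F$ and $G$ are both linear. Then $f$ is a binary form, contradicting its irreducibility.
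\end{proof}

It remains to prove the two lemmas used in Theorem \ref{thm:main}. The first replaces the explicit computation of the quotient in \cite{Dub11}. Its main point is that the curve $\{h=0\}$ cannot have two branches at a point above which the action is free.

\begin{lem}\label{lem:slice}
Under hypothesis \textup{(b1)}, the derivation induced by $\partial$ on $B/p$ has a slice, and $p$ and $f$ are algebraically independent.
\end{lem}

\begin{proof}
Let $\Gamma=\{h=0\}\subset\A^2$ and $E=\pi^{-1}(\Gamma)$. Fix $o\in\Gamma_p\cap S$, which by hypothesis is not a critical value of $\pi$. The fiber $\pi^{-1}(o)$ is a non empty disjoint union of orbits $L_i$, $i\in I$. Choose holomorphic sections $\tau_i$ of $\pi$ near $o$ with $\tau_i(o)\in L_i$.

Choose a finite set $T\subset\Gamma$ containing $o$ such that $\Gamma^\circ=\Gamma\setminus T$ is smooth, contains no critical value, and satisfies $E^\circ=\pi^{-1}(\Gamma^\circ)=\tilde\Gamma\times\A^1$ with $\tilde\Gamma\to\Gamma^\circ$ finite \'etale. Let $\{p_\nu=0\}$ be the analytic branches of $\Gamma$ at $o$, and let $\Pi_\nu$ be the set of punctures of $\tilde\Gamma$ above the $\nu$-th branch. The section $\tau_i$ lifts this branch to an unramified puncture $\zeta_\nu(i)\in\Pi_\nu$.

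\smallskip
\emph{A topological constraint.} Put $M=\pi^{-1}(T)$, and consider the Gysin sequence with complex coefficients
\[
H^2(\A^3\setminus E)\longrightarrow H^1(E^\circ)=H^1(\tilde\Gamma)\stackrel{\delta}{\longrightarrow}H^3(\A^3\setminus M).
\]
Since $\A^3\setminus E=(\A^2\setminus\Gamma)\times\A^1$ and $\pi$ is smooth along $E^\circ$, every class in $\Ker\delta$ is pulled back from $\Gamma^\circ$. By Alexander duality, a class in $H^3(\A^3\setminus M)$ is zero if it vanishes on a small $3$-sphere linking each irreducible component of the curve $M$.

Every component of $\tilde\Gamma$ has a puncture at infinity. So there is $\alpha\in H^1(\tilde\Gamma)$ with prescribed residues $n_\zeta$ at the punctures $\zeta$ above $o$, and with residue zero at the other punctures above $T$. This class vanishes above a neighborhood of $T\setminus\{o\}$, so $\delta\alpha$ vanishes on the spheres linking the components over $T\setminus\{o\}$. The image by $\tau_i$ of a small sphere around $o$ links $L_i$, and the value of $\delta\alpha$ on it is, up to sign, $\sum_\nu n_{\zeta_\nu(i)}$. We conclude:
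\begin{itemize}
\item[($*$)] if $\sum_\nu n_{\zeta_\nu(i)}=0$ for all $i\in I$, then for each $\nu$ the vector $(n_\zeta)_{\zeta\in\Pi_\nu}$ is proportional to the vector of ramification indices.
\end{itemize}
If some puncture were not in the image of $\zeta_\nu$, its indicator function would contradict ($*$). So each $\zeta_\nu:I\to\Pi_\nu$ is onto. In particular all punctures above $o$ are unramified, and $|\Pi_\nu|\geq2$. Let $W=\C^I/\C$ be the space of functions on $I$ modulo constants, and let $W_\nu\subset W$ consist of those which factor through $\zeta_\nu$. By ($*$) the sum of the $W_\nu$ is direct. Write $W=W_0\oplus\bigoplus_\nu W_\nu$.

\smallskip
\emph{There is only one branch.} Put $g_i=(r\circ\tau_i)/h$. Outside $\Gamma$, the flow of $\partial$ takes $\tau_j(s)$ to $\tau_i(s)$ in time $g_i(s)-g_j(s)$. The map $(\lambda,s)\mapsto\lambda\cdot\tau_j(s)$ is an open embedding. It follows that $g_i-g_j$ has a pole along the $\nu$-th branch if and only if $\zeta_\nu(i)\neq\zeta_\nu(j)$.

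For $i\neq j$ we have $|g_i(s)-g_j(s)|\to\infty$ as $s\to o$, since otherwise $\tau_i(o)\in L_j$. So $1/(g_i-g_j)$ is holomorphic near $o$, vanishes at $o$, and has no zero outside $\Gamma$. Thus
\begin{equation}\label{eq:poles}
g_i-g_j=\frac{\text{unit}}{\prod_\nu p_\nu^{m_\nu}},
\end{equation}
where the $m_\nu\geq0$ are not all zero, and $m_\nu>0$ exactly when $\zeta_\nu(i)\neq\zeta_\nu(j)$.

Along the $\nu$-th branch, the $W$-valued function $g=(g_i)$ has no pole modulo $W_\nu$. So its component in $W_0$ is holomorphic, and its component in $W_\nu$ has poles only along $\{p_\nu=0\}$. Hence $g_i-g_j=\sum_\nu a_\nu/p_\nu^{m_\nu}$ with holomorphic $a_\nu$. If two of the $m_\nu$ were positive, clearing denominators would show that the unit in \eqref{eq:poles} vanishes at $o$. So any two distinct elements of $I$ are separated by exactly one $\zeta_\nu$. But for any two non constant maps on a set, some pair of elements is separated by both. Therefore there is a single branch, and the corresponding map $I\to\Pi_\nu$ is bijective.

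\smallskip
\emph{Conclusion.} For $s\in\Gamma_p$ near $o$, the orbits of the points $\tau_i(s)$ are thus pairwise distinct and fill up $\pi^{-1}(s)$. The quotient of $\Spec(B/p)$ by the free $\Ga$-action is an algebraic space, \'etale over $\Gamma_p\cap S$, and we have just shown that it is a finite topological covering of this curve. So it is finite \'etale over $\Gamma_p\cap S$, hence an affine scheme. A $\Ga$-torsor over an affine scheme is trivial, which gives the slice.

If $p$ and $f$ were algebraically dependent, $f$ would be a nonzero constant on $\Gamma_p$. Then $\Gamma_p\subset S$, and we would get a connected \'etale cover of degree at least $2$ of the normalization $\A^1$ of $\Gamma_p$. This is impossible.
\end{proof}

\begin{lem}\label{lem:ML}
Let $(B',\partial')$ be a model whose plinth ideal is contained in $p^2R$, where $p\in A$ and $f$ are algebraically independent. Then every LND of $B'$ kills $R$. Hence $R$ is the intersection of the kernels of all LNDs of $B'$.
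\end{lem}

\begin{proof}
In case (I), apply (I) to the composite $\Spec(B')\times\Ga\to\Spec(B')\to S$. In case (II), every LND kills the unit $f$, and hence $t$. Suppose that one of them does not kill $\xi$. Let $K\simeq\C$ be an algebraic closure of $\C(t)$. Since $B'$ is regular and factorial, $\Sigma=\Spec(B'\otimes_{\C[t]}K)$ is a smooth surface with trivial canonical class. On $\Sigma$, the derivation $\partial'$ has no zero and has kernel $K[\xi]$. The functions killed by all LNDs form an algebraically closed subring of $K[\xi]$ not containing $\xi$, so they are constant.

By \cite[Section 3]{BML01}, a smooth affine surface with trivial canonical class on which only constants are killed by all LNDs is isomorphic to $\{XZ=Q(Y)\}$, for some non constant $Q$ with simple roots. By \cite{Dai03}, the automorphism group of this surface acts transitively on the kernels of nonzero LNDs. So we may assume that $K[\xi]=K[X]$. Then $\partial'$ is a constant multiple of $X\partial_Y+Q'(Y)\partial_Z$, as both have the same kernel and no zero. Its plinth ideal therefore contains $X$, which has degree one in $\xi$. But this ideal is contained in $p^2K[\xi]$, and $p\notin\C[t]$, a contradiction.
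\end{proof}

\section{Open subsets sharing their cylinder with finitely many threefolds}\label{sec:two}

We now consider the simplest action with fixed points. Let $t=y^2-xz$ and $\partial=x\partial_y+2y\partial_z$, so that $A=\C[x,t]$ and $h=x$. The only critical value of $\pi$ is the origin. If $f\in A$ vanishes there, Theorem \ref{thm:main} applies. We assume instead that $f(0,0)\neq0$, and that $f$ is not a polynomial in a variable of $A$, so that (I) holds. For $u\in R$ invertible modulo $x$, put
\[
B(u)=R[Y,Z]/(xZ-Y^2+u^2t),\qquad V_u=\Spec B(u).
\]
Thus $V_1=U$.

\begin{thm}\label{thm:count}
For every $m\geq1$, the set $\cC_m(U)$ consists of the classes of the $V_u$. Moreover, $V_u\simeq V_{u'}$ if and only if there are an automorphism $\sigma$ of $R$ preserving $xR$ and a unit $v\in R^*$ such that $\sigma(u^2t)\equiv v^2u'^2t$ modulo $x$.
\end{thm}

\begin{proof}
Let $\theta$ be the class of $y$ in $B/x$, so that $\theta^2=t$. Then $N=(R/x)[\theta]$ is a localization of $\C[\theta]$, and $B/x=N[z]$. Let $V=\Spec(B')$ with $B'[w'_1,\dots,w'_m]=B[w_1,\dots,w_m]$. By (I) we have $R\subset B'$, and $N\subset B'/x$ since $\theta$ is integral over $R/x$. By (C1),
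\[
B'_x=R_x[r']\quad\text{for some } r'\in B',\qquad B'/x=N[\zeta].
\]
Let $d\geq0$ be the least integer such that $x^d\,\partial/\partial r'$ preserves $B'$, and choose $r'$ with $d$ minimal. We have $d\geq1$, since otherwise $B'=R[r']$ and $B'/x$ would not contain $\theta$. This derivation induces a nonzero $N$-derivation of $N[\zeta]$ which kills $r'$, so the class of $r'$ lies in $N$. After subtracting an element of $R$, we get $r'\equiv u\theta$ modulo $x$, with $u\in R$. Here $u\notin xR$, for otherwise $r'/x$ would contradict the minimality of $d$.

We claim that $u$ is invertible modulo $x$. Suppose that $u(0,\theta_0^2)=0$ for a point $\theta_0$ of $\Spec(N)$. Lift $\theta$ and $\zeta$ to elements $\eta$ and $\zeta$ of $B'$. Then $(x,\eta,\zeta)$ are local coordinates on $V$ along $\{x=0\}$. On the surface $\{\zeta=0\}$, the functions $t$ and $r'$ are holomorphic in $(x,\eta)$ near $(0,\pm\theta_0)$. Consider the two holomorphic equations
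\[
\frac{t(x,\eta_1)-t(x,\eta_2)}{\eta_1-\eta_2}=\frac{r'(x,\eta_1)-r'(x,\eta_2)}{\eta_1-\eta_2}=0
\]
near $(x,\eta_1,\eta_2)=(0,\theta_0,-\theta_0)$. On $\{x=0\}$ they amount to $\eta_1+\eta_2=u(0,\eta_1^2)=0$, so this point is an isolated solution there. For $x\neq0$ they have no solution, because $(x,t,r')$ embeds $V\setminus\{x=0\}$. But two equations in three variables have no isolated solution. This proves the claim.

Write $r'=uy+xg$ with $g\in B[w_1,\dots,w_m]$. Then
\[
z'=(r'^2-u^2t)/x=u^2z+2uyg+xg^2
\]
lies in $B'$. It is not constant modulo $(x,y)$. So its class in $N[\zeta]$ is not in $N$, and is therefore transcendental over $N$. The homomorphism $B(u)\to B'$ given by $(Y,Z)\mapsto(r',z')$ is thus injective modulo $x$. It is also bijective after inverting $x$, so it is an isomorphism.

Conversely, let $u$ be invertible modulo $x$, say $au+a'x=1$ with $a,a'\in R$. Then $\partial-u\partial_w$ has the slice $a'y-aw$ on $B[w]$. Its kernel is a model with plinth ideal $xR$, by \eqref{eq:plinth}. The previous paragraph, applied with $r'=uy+xw$, identifies this model with $B(u)$ equipped with $x\partial_Y+2Y\partial_Z$. Hence $V_u\times\A^1\simeq U\times\A^1$.

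Finally, an isomorphism $\Phi:B(u)\to B(u')$ restricts to an automorphism $\sigma$ of $R$, by (I). As in Step 3 above, it matches the two derivations up to a unit. So $\sigma(xR)=xR$ and $\Phi(Y)=vY+a$ with $v\in R^*$ and $a\in R$. Modulo $x$ we get $(vY+a)^2=\sigma(u^2t)$, whence $a\equiv0$ and $\sigma(u^2t)\equiv v^2u'^2t$. Conversely, given such $\sigma$ and $v$, an isomorphism is obtained by applying $\sigma$, rescaling $Y$ and $Z$, and translating $Z$.
\end{proof}

In particular, the isomorphism type of $V_u$ depends only on the class of $u$ in the cokernel $G$ of $R^*\to(R/x)^*$.

\begin{cor}\label{cor:spectrum}
Let $t=y^2-xz$ and $m\geq1$.
\begin{itemize}
\item[(a)] For $f=1+xt$, the set $\cC_m(U)$ has one element, although $U$ has a non trivial $\Ga$-action and is not the product of a surface with $\A^1$.
\item[(b)] For $f=(t-1)^n+x^3-x$ with $n\geq2$, it has exactly $n$ elements. Among these threefolds, only $U$ is isomorphic to an open subset of $\A^3$.
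\item[(c)] For $f=t^2-1+x^3-x$, it is countably infinite.
\end{itemize}
\end{cor}

\begin{proof}
In each case the curve $\{f=0\}\subset\A^2$ is irreducible and is not isomorphic to $\A^1$, so Theorem \ref{thm:count} applies. In (a) the group $G$ is trivial. By (I), every LND of $B$ is a multiple of $\partial$, so none has a slice.

In (b) and (c), the curve $\{f=0\}$ has positive genus. This implies that \emph{if $A'\simeq\C[X,Y]$ is a subring of $R$ with $A'_{f'}=R$ for some $f'$, then $A'=A$.} Indeed, a birational map of $\mathbb{P}^2$ contracts only rational curves, so $\{f=0\}$ corresponds birationally to a component of $\{f'=0\}$. The latter curve is irreducible since $R^*/\C^*\simeq\mathbb{Z}$. So $A$ and $A'$ have the same localizations at primes of height one, and they are equal.

Thus any $\sigma$ as in Theorem \ref{thm:count} preserves $A$. It acts on the line $\{x=0\}$, fixing the origin and permuting the roots of $f(0,t)$. In (b) this action is trivial and $G\simeq\mathbb{Z}/n\mathbb{Z}$. In (c) it is $t\mapsto\pm t$ and $G\simeq\mathbb{Z}$. The two counts follow.

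Suppose now, in case (b), that $V_u$ is an open subset of $\Spec(P')\simeq\A^3$. Then $x\partial_Y+2Y\partial_Z$ is a unit multiple of an irreducible LND $\partial'$ of $P'$. By the statement above, the kernel of $\partial'$ is $A$, and $B(u)=P'_f$. The plinth ideal of $\partial'$ is generated by some $xf^j$. All its prime factors define rational curves \cite{Kal}, so $j=0$. Choose $r'\in P'$ with $\partial'r'=x$. Then $r'=vY+a$ with $v\in R^*$ and $a\in R$.

The class $\bar r'=a+vu\theta$ of $r'$ modulo $x$ satisfies an irreducible equation $Q(t,\bar r')=0$, of degree two in $\bar r'$. Put $z'=Q(t,r')/x\in P'$. Then $\partial'z'\notin xP'$, so the class of $z'$ is transcendental over $\C(t)$. As in the proof of Theorem \ref{thm:count}, we get
\[
P'\simeq\C[x,t,Y,Z]/(xZ-Q(t,Y)).
\]
Since $\A^3$ is smooth with Euler characteristic $1$, so is the irreducible curve $\{Q=0\}$. This curve is therefore an affine line. Its ring $\C[t,\bar r']$ has fraction field $\C(\theta)$ and contains $\theta^2$, so it equals $\C[\theta]$. This forces $vu$ to be constant modulo $x$. Hence $u$ is trivial in $G$, and $V_u\simeq U$.
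\end{proof}

\begin{rem}
By Theorem \ref{thm:main} and Corollary \ref{cor:spectrum}, the cardinality of $\cC_1(U)$ takes every positive integer value, and can also be countably infinite or that of the continuum. Part (b) of the corollary gives threefolds which are not open subsets of $\A^3$, but whose cylinders are open subsets of $\A^4$. This cannot happen one dimension lower: if $V\times\A^1$ is an affine open subset of $\A^3$, then $V$ is an open subset of the plane $\Spec(A)$.
\end{rem}

\begin{rem}
These results stop short of a classification of all affine open subsets of $\A^3$. Suppose that $U\neq\A^3$ has the cancellation property. Theorem \ref{thm:main} shows that, for every $\partial$, each prime factor $p$ of $h$ which is algebraically independent of $f$ is simple, and that $U\cap\{p=0\}$ contains a fixed point. Corollary \ref{cor:spectrum} shows that both answers occur under these conditions. The simplest case that we leave undecided is the complement of the smooth quadric $\{y^2-xz=1\}$.
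\end{rem}

\end{document}
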